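# Exponentially accurate large-degree asymptotics of rational Painlevé-IV solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buckingham and Miller found the leading asymptotic term of the rational Painlevé-IV solutions inside, and separately outside, the regions occupied by their poles. We obtain complete expansions with exponentially small error, for the generalized Hermite and Okamoto polynomials themselves. The expansions are uniform across all edges of the pole regions. They cover the whole plane except for discs of Painlevé-I size at the corners. They are theta series weighted by the Barnes $G$-function, with explicit characteristics and leading terms.

## 1. Introduction

### 1.1. Overview

The Painlevé-IV equation
$$u''=\frac{(u')^2}{2u}+\frac32u^3+4xu^2+2(x^2+1-2\Theta_\infty)u-\frac{8\Theta_0^2}{u}$$
has two families of rational solutions. Up to a linear term, each solution is the logarithmic derivative of a quotient of two generalized Hermite (gH) polynomials $H_{m,n}$, or of two generalized Okamoto (gO) polynomials $Q_{m,n}$, with neighbouring indices.

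Let $T\approx|m+n|$ and $y=T^{-1/2}x$. For a fixed rational ratio $n/m$, Buckingham and Miller [BM, Theorems 1–4] approximated $T^{-1/2}u$ with error $O(T^{-1})$. Their approximation is elliptic on compact subsets of a curvilinear rectangle and, in the gO case, of four attached triangles. It is algebraic on closed subsets of the exterior. We strengthen these theorems in three ways.

1. The error becomes $O(e^{-c\Lambda})$, where $\Lambda=Td^{5/4}$ and $d$ is the distance to the nearest corner, capped at $1$.
2. The edges are included. Only discs of radius $O(T^{-4/5})$ at the corners are omitted, and $n/m$ may vary in any compact subset of $(0,\infty)$.
3. We approximate the polynomials, including their constant factors.

We do not treat the omitted discs or the limits $n/m\to0,\infty$. In the formulæ attached to the edges of the gO rectangle we evaluate the constant factor only in modulus. This does not affect $u$.

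Sections 2–4 develop a local theory for arbitrary solutions with large parameters. Section 5 applies it to the rational solutions, and Section 6 extends the result towards the corners. Appendix A computes the subleading term.

### 1.2. Tau functions of the rational solutions

We index the polynomials as in [BM] and put
$$(M,N)=\begin{cases}(m,n)&\text{for }H_{m,n},\\ (m-\frac13,\,n-\frac13)&\text{for }Q_{m,n},\ m,n>0,\\ (\frac13-n,\,\frac13-m)&\text{for }Q_{m,n},\ m,n<0.\end{cases}$$
Let $\bar M,\bar N$ be the nearest integers. Then $\nu_*:=\frac12(M-\bar M)$ equals $0,-\frac16,\frac16$ in the three cases. Set
$$T=M+N,\quad \epsilon=T^{-1},\quad \mu=M/T,\quad x=T^{1/2}y,$$
$$P(w)=\prod_{j=1}^3(w-v_j),\qquad (v_1,v_2,v_3)=\tfrac23(2-\mu,\ 2\mu-1,\ -1-\mu).$$
Throughout, $\mu$ stays in a compact subset of $(0,1)$.

Let $\tau(y)$ be $e^{T^2\phi(y)}$ times the polynomial, normalized to be monic in $y$. The polynomial has degree $T^2D_0+D_1$. These quantities, and a constant $\gamma$ used below, are as follows.

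| family | $\phi$ | $D_0$ | $D_1$ | $\gamma$ |
|---|---|---|---|---|
| gH | $v_2y^2/2$ | $\mu(1-\mu)$ | $0$ | $4\mu(1-\mu)$ |
| gO | $y^4/27$ | $1-\mu+\mu^2$ | $-1/3$ | $16/(27\sqrt3)$ |

We use the following classical facts [O, NY, C]. The function $\sigma=\epsilon^2\tau'/\tau$ solves
$$\epsilon^2(\sigma'')^2=4(y\sigma'-\sigma)^2-4P(\sigma').\tag{1.1}$$
For all complex $v_j$ and $\epsilon\ne0$, every solution of (1.1) with $\sigma''\not\equiv0$ comes from an entire $\tau$ with simple zeros. Our $\tau$ has the parity of $\bar M\bar N$, and $y\mapsto iy$ exchanges $M$ and $N$. By the defining recurrences, $\sigma'-v_1$ is a nonzero multiple of the product of the polynomials with parameters $(M,N\pm1)$, divided by the square of the one with parameters $(M,N)$.

### 1.3. Scaling formalism

Freezing $y$ and $\sigma=h$ in (1.1) gives, for $w=\sigma'$, the curve
$$R^2=4K^2-4P(w),\qquad K=yw-h.\tag{1.2}$$
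A cycle on it has periods $\omega=\oint dw/R$ and $\beta=\oint w\,dw/R$. Its *action* $J(y,h)$ is defined up to a constant by
$$2\pi i\,dJ=\omega\,dh-\beta\,dy.$$
For a basis $(\omega,\omega')$ with $\operatorname{Im}(\omega'/\omega)>0$, put
$$\lambda=2\pi i/\omega,\quad t=2\pi i\omega'/\omega,\quad q=e^t,\quad \eta=e^{t/24}\prod_{k\ge1}(1-q^k).$$

From [BM] we use only the following geometric information.

**Proposition 1** ([BM, Propositions 4–5, Sections 5–6]). *The plane is divided into Boutroux domains and an exterior domain. The Boutroux domains are a rectangle for gH, and the same rectangle with four triangles for gO. Their edges are analytic arcs with distinct tangents at each vertex. There is a continuous, odd, Schwarz-symmetric function $h(y)$ on $\mathbb C$ with the properties below. All these objects vary continuously with $\mu$.*

1. *The curve (1.2) at $(y,h(y))$ is smooth in the Boutroux domains, nodal on the open edges and in the exterior, and cuspidal at the vertices. For any $h$, cusps occur over at most eight values of $y$.*
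2. *In the exterior, $h$ is holomorphic and $h=\phi'+D_0/y+O(y^{-3})$.*
3. *In a Boutroux domain $B$, every $dJ$ is real along the graph of $h$.*
4. *Each edge $e$ of $B$ has a vanishing cycle, with period $\omega_e$, whose action $J_e$ is zero on $e$ and positive in $B$. The cycles of two adjacent edges form a basis.*

Here is the dictionary. The variables of [BM] are $y_0=\sqrt2y$, $\kappa=2\mu-1$ and $E=8\sqrt2(h+\kappa y/3)$. If $\mathcal P(f)$ is their quartic, the substitution $w=v_2-\frac14(f^2+2y_0f+4\kappa+\sqrt{\mathcal P})$ identifies the two curves and gives
$$d\oint\sqrt{\mathcal P}\,\frac{df}f=\pm8(\omega\,dh-\beta\,dy).$$
Thus item 3 is their Boutroux condition.

In item 4, $J_e$ is proportional to the length of the arc of the Stokes graph that collapses on $e$. For the rectangle these arcs are consecutive sides of a quadrilateral. For a triangle they issue from a common root.

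In the exterior we put $K=yh'-h$ and $\lambda^2=4(y^2-3h')$. Here $K\ne0$ because the $v_j$ are distinct. Differentiating the double-root condition gives $\lambda^2h''=-4K$, so $\lambda\neq0$.

An edge is *outer* if it borders the exterior, and *inner* otherwise.

### 1.4. Results

#### 1.4.1. Related literature

Besides [BM], the closest results are Buckingham's exterior asymptotics for gH [B] and the description of the gH zeros in the bulk by Masoero and Roffelsen [MR]. Leading-order edge formulæ for rational Painlevé-II solutions are in [BM2].

Series of the shape used below arose for multi-cut matrix models [BDE], where they were justified for real potentials in [BG]. They also arose for Painlevé tau functions [GIL, BLMST]. Topological recursion produces them as formal series [I, MO], with factorial bounds on the coefficients [BEG]. The idea of deducing the Fourier form from quasi-periodicity appears for Painlevé-I in [IILZ]. That paper also proves a conifold gap property analogous to our Proposition 3. We do not use topological recursion or identify our coefficients with its free energies.

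Our method combines three earlier ideas: tau functions as deformed Weierstrass sigma functions [HZ], Poincaré maps in a pole field [CCH], and exponentially accurate interpolation of near-identity maps [N, BeG].

#### 1.4.2. Equilibrium asymptotics

Let $d(y)$ be the smaller of $1$ and the distance from $y$ to the vertices, and put $\Lambda=Td(y)^{5/4}$. In the theorems $\alpha>0$ is arbitrary. The positive constants $\alpha_0,\delta,c,C,\Lambda_0$ depend only on $\alpha$ and the range of $\mu$, and we assume $\Lambda\ge\Lambda_0$.

**Theorem 1** (Exterior expansion). *For each family there are analytic functions $F_g^\infty(y;\mu)$ in the exterior, single-valued for $g\geq2$, such that*
$$\tau(y)=\exp\Big(\sum_{0\le g\le\delta\Lambda}T^{2-2g}F^\infty_g(y)\Big)\big(1+O(e^{-c\Lambda})\big)$$
*uniformly for exterior $y$ at distance at least $\alpha d(y)$ from the edges. They satisfy*
$$(F^\infty_0)'=h,\qquad (F_1^\infty)'=-\tfrac1{12}(\log\lambda K)',\qquad |F^\infty_g|\le C^g(2g)!\,d^{-5(g-1)/2}\quad(g\ge2).$$
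*At infinity, $F_0^\infty-\phi-D_0\log y$, $F_1^\infty-D_1\log y$ and all the other $F_g^\infty$ tend to zero.*

Let $U$ be the $C^1$ function on $\mathbb C$ with $dU=\operatorname{Re}(h\,dy)$ that equals $\operatorname{Re}F_0^\infty$ in the exterior.

#### 1.4.3. Nonequilibrium asymptotics, uniform across the edges

Define the *characteristic* of an edge $e$ of $B$ by
$$\nu(B,e)=\begin{cases}0&\text{if $e$ is outer},\\ \nu_*&\text{if $e$ is inner and $B$ is the rectangle},\\ -\nu_*&\text{if $e$ is inner and $B$ is a triangle}.\end{cases}$$
Let $e,e'$ be edges of $B$ meeting at a vertex $y_*$, and let $\varsigma=\operatorname{sgn}\operatorname{Im}(\omega_{e'}/\omega_e)$. For the triple $(B,e,e')$ put
$$(\omega,J)=(\omega_e,J_e),\qquad(\omega',J')=\varsigma(\omega_{e'},J_{e'}),\qquad\nu'=\varsigma\nu(B,e').$$
Write $J(y)=J(y,h(y))$. This function is negative just beyond an inner edge $e$, and zero beyond an outer one.

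Let $\Omega$ consist of the points of $B$, and of the collar $\operatorname{dist}(y,e)\le\alpha_0d(y)$, whose distance from the other edges of $B$ is at least $\alpha|y-y_*|$. For suitable small values of $\alpha$, these sets and the set in Theorem 1 cover the plane minus the vertices.

**Theorem 2** (Expansion in a Boutroux domain and across an edge). *For each family and triple there are functions $\hat F_g(y,J;\mu)$, holomorphic near $\{(y,J(y)):y\in\Omega\}$, with $|\hat F_g|\le C^g(2g)!\,d^{-5(g-1)/2}$ for $g\ge2$, such that the following holds. Let $G$ be the Barnes function and put*
$$A_\nu(y)=\frac{G(1+\nu)\,e^{-2\pi i\nu'\nu}}{(2\pi)^{\nu/2}\,T^{\nu^2/2}}\exp\Big(\sum_{0\le g\le\delta\Lambda}T^{2-2g}\hat F_g\big(y,\tfrac\nu T\big)\Big).$$
*Then, uniformly on $\Omega$,*
$$\tau(y)=k\Big(\sum_\nu A_\nu(y)+O\big(e^{-c\Lambda}\max_\nu|A_\nu(y)|\big)\Big),\tag{1.3}$$
*where $\nu\in\nu(B,e)+\mathbb Z$ and $|\nu-TJ(y)|\le\Lambda^{1/2}$. The constant $k$ is as follows.*

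- *If $e$ is outer, then $k=1$ and $\hat F_g(y,0)=F_g^\infty(y)$. The terms with $\nu<0$ vanish.*
- *If $e$ is the inner edge of a triangle, then $|k|=1$.*
- *If $B$ is the gO rectangle, then $|k|=\exp\big(\frac1{2\pi}\mathrm{Cl}_2(2\pi\nu_*)\big)$, where $\mathrm{Cl}_2(z)=\sum_{l\ge1} l^{-2}\sin lz$.*

*In $B$, the functions $F_0=\hat F_0+\frac12J^2\log J-\frac34J^2$ and $F_1=\hat F_1-\frac1{12}\log J$ are given by*
$$dF_0=h\,dy+2\pi iJ'\,dJ,\qquad \operatorname{Re}F_0(y,J(y))=U(y),$$
$$e^{F_1}=k_1\lambda^{-1/2}\eta^{-2},\qquad |k_1|=(2\gamma)^{1/12},\tag{1.4}$$
*where $h,J',\lambda,\eta$ are regarded as functions of $(y,J)$ and $k_1$ is constant.*

The form of the error in Theorem 1 is sharp. By Theorem 2, close to an outer edge that error is essentially $A_1/A_0$, whose modulus is of order $e^{-c'\Lambda}$.

Stirling's formula for $G$ and Taylor expansion about $\nu=TJ(y)$ give an explicit leading term.

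**Corollary 1** (Strong asymptotics of the polynomials). *On compact subsets of $B$, with all quantities evaluated at $(y,h(y))$ and $\zeta$ denoting Riemann's function,*
$$|\tau(y)|=|k|\,e^{\zeta'(-1)}\Big(\frac{2\gamma}T\Big)^{1/12}\frac{e^{T^2U}}{|\lambda|^{1/2}|\eta|^2}\Big(\Big|\sum_{\nu\in\nu(B,e)+\mathbb Z}e^{\frac t2(\nu-TJ)^2+2\pi i\nu(TJ'-\nu')}\Big|+O(T^{-1})\Big).$$

**Corollary 2** (The rational solutions). *In the formula for a rational solution $u$, replace each polynomial by its approximation from Theorem 1 or 2, freezing the ranges of summation locally. Call the result $\dot u$. For some $c>0$, the zeros of each polynomial and of its approximation are paired within distance $(d/\Lambda)e^{-c\Lambda}$ in the $y$-plane. Outside discs of that radius about these zeros,*
$$T^{-1/2}(u-\dot u)=O(e^{-c\Lambda}).$$

### 1.5. Notation

A quantity is *negligible* if it is $O(e^{-c/\epsilon})$. Constants $c,C$ may change from line to line. The summation index $j$ runs over $\mathbb Z+\frac12$.

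## 2. Basic principles

### 2.1. Symbols

A *symbol* is a formal series $\sum f_l\epsilon^l$ whose coefficients are holomorphic on a common open set and satisfy $|f_l|\le C^{l+1}l!$. We allow the open set to shrink finitely many times.

By Cauchy's estimates, a series is a symbol exactly when, for each $s$, it agrees to order $s$ with a function holomorphic on $|\epsilon|\le c/s$ and bounded independently of $s$. Hence symbols are stable under composition, the implicit function theorem, differentiation, integration, and division by $\epsilon$ when $f_0=0$.

At a numerical $\epsilon>0$, a symbol stands for its truncation at order $s=\lfloor\delta/\epsilon\rfloor$, with $\delta$ small. By Schwarz's lemma, formal identities then hold with negligible errors. Decreasing $\delta$ also has a negligible effect.

We need two further operations.

**(i)** If $g$ is a symbol, then $f(z+\epsilon)-f(z)=\epsilon g(z)$ has the solution
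$$f=\int\sum_l \frac{B_l}{l!}(\epsilon\partial_z)^lg\,dz,$$
where the $B_l$ are the Bernoulli numbers. It is a symbol by Cauchy's estimates.

**(ii)** A holomorphic map $\Phi=\mathrm{id}+O(\epsilon)$ equals $\exp(\epsilon V)$ for a vector field $V$ with symbol coefficients. Indeed, apply $\sum_{l\ge1}(-1)^{l-1}l^{-1}(\Phi^*-1)^l$ to the coordinates. Cauchy's estimates on $l$ nested domains bound the $l$-th term by $(Cl|\epsilon|)^l$ for $|\epsilon|\le c/l$.

Formal identities between theta series may be truncated as well.

**Lemma 1.** *Suppose that $\sum_jf_j=0$ coefficientwise. Suppose also that $f_j$ agrees to order $s$ with a function $f_j^{[s]}$ that is holomorphic for $|\epsilon|\le c/(s+|j|)$ and bounded there by $C\rho^{j^2}$, where $\rho<1$. Then $\sum_{|j|\le s}f_j^{[s]}=O(2^{-s})$ for $|\epsilon|\le c/(4s)$.*

*Proof.* The sum is bounded for $|\epsilon|\le c/(2s)$. So on the smaller disc it is within $O(2^{-s})$ of its Taylor polynomial of degree $s$. That polynomial is minus the Taylor polynomial of the omitted terms, which is at most $C(s+1)\sum_{|j|>s}\rho^{j^2}(|j|/s)^s=O(2^{-s})$. ∎

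### 2.2. A wider class of equations

To allow for later rescalings, Sections 2–4 treat the equation
$$\epsilon^2(\sigma'')^2=\mathcal D(y\sigma'-\sigma,\sigma'),\qquad\sigma=\epsilon^2\tau'/\tau,\tag{2.1}$$
where $\mathcal D(K,w)+4w^3$ is a polynomial of total degree at most $2$. Its coefficients are extra holomorphic variables, and all estimates are locally uniform in them. If the coefficient of $K^2$ is nonzero, affine changes of variables reduce (2.1) to (1.1).

Differentiating (2.1) gives
$$2\epsilon^2\sigma'''=y\mathcal D_K+\mathcal D_w.\tag{2.2}$$
The right side is $-12(\sigma')^2$ plus terms affine in $\sigma,\sigma'$. After multiplication by $\tau^2$, (2.2) is therefore a symmetric bilinear Hirota equation $\mathcal H(\tau,\tau)=0$. For $\tau_i=e^{f_i/\epsilon^2}$, the quotient $\mathcal H(\tau_1,\tau_2)/(\tau_1\tau_2)$ is a polynomial in $\epsilon$, $y$, $(f_1'-f_2')/\epsilon$ and the derivatives of the $f_i$.

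Call $(y,h)$ *admissible* if the curve $R^2=\mathcal D(yw-h,w)$ is smooth, or has a node at which $\mathcal D_K\ne0$. For (1.1), every point that is not cuspidal is admissible.

Near a nodal admissible point, the discriminant vanishes simply along a curve on which $dh=w_*dy$, where $w_*$ is the double root. For the vanishing cycle, $\omega$, $\beta$ and $q$ are holomorphic, and $\beta/\omega=w_*$ on this curve. So its action $J$ is constant there. We normalize that constant to zero, and then $q/J$ is holomorphic and nonzero.

### 2.3. The tau function with a prescribed zero

The *data* of a zero $a$ of $\tau$ are $(a,b)$, where $b=\epsilon^2\tau''(a)/(2\tau'(a))$.

**Lemma 2.** *There is exactly one solution $\tau_{a,b}$ of (2.1) that has a zero with data $(a,b)$ and satisfies $\epsilon\tau'(a)=1$. Write*
$$\tau_{a,b}(a+\epsilon\xi)=e^{b\xi/\epsilon}S(\xi;a,b,\epsilon).$$
*For $\xi$ in any bounded set, $S$ is holomorphic in all variables near $\epsilon=0$. At $\epsilon=0$ it is a Gaussian times the Weierstrass sigma function of the curve at $(a,b)$.*

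*Proof.* Put $S'/S=\xi^{-1}+f$ with $f(0)=0$. Taking the square root in (2.1) gives
$$\xi f''+3f'=\mathrm{const}+\xi\,g(\xi,f,f'),$$
with $g$ holomorphic for small $\xi$. Multiplying by $\xi^2$ and integrating yields a contraction. So there is a unique local solution, holomorphic in the parameters. At $\epsilon=0$ the equation is Weierstrass's.

Continue $S$ by means of (2.2) to a large circle, along paths that avoid the period lattice. On that circle it is holomorphic in the parameters. For generic parameters $S$ is entire, by Section 1.2. Cauchy's formula therefore gives the holomorphic extension to the disc for all parameters. ∎

### 2.4. Moving from one zero to another

Let $\omega$ be a period at an admissible point. Then $S$ has a simple zero $\xi_\omega$ near $\omega$. Let $\Phi_\omega(a,b)$ be the data of the corresponding zero of $\tau_{a,b}$. Uniqueness in Lemma 2 and the quasi-periodicity of the sigma function give
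$$\Phi_\omega=(a+\epsilon\omega,\ b+\epsilon\beta)+O(\epsilon^2),\qquad \tau_{a,b}=-e^{\chi_\omega/\epsilon}\tau_{\Phi_\omega(a,b)},\tag{2.3}$$
where $\chi_\omega=b\xi_\omega+\epsilon\log(-S'(\xi_\omega))$. Uniqueness also gives $\Phi_\omega\Phi_{\omega'}=\Phi_{\omega+\omega'}$. Since $S(-\xi;a,b,-\epsilon)=-S(\xi;a,b,\epsilon)$, changing the sign of $\epsilon$ inverts $\Phi_\omega$.

The map $\Phi_\omega$ preserves $da\wedge db$. To see this, put $R=\sqrt{\mathcal D(K,w)}$ with $K=yw-\sigma$. The form
$$\Big(dy-\frac{\epsilon\,dw}R\Big)\wedge\Big(d\sigma-\frac{\epsilon w\,dw}R\Big)=dy\wedge d\sigma-\epsilon\,\frac{dK\wedge dw}{R}\tag{2.4}$$
is closed, and its kernel is tangent to the solutions. It therefore descends to the space of solutions. Near a zero of $\tau$ we have $\sigma=b+\epsilon/\xi+O(\xi)$ and $w=-\xi^{-2}+O(1)$. On a section $w=\mathrm{const}$ this gives $d\xi=O(\xi^3)$. Letting $w\to\infty$ shows that (2.4) equals $da\wedge db$ at every zero.

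Write $\Phi_\omega=\exp(\epsilon V_\omega)$. The fields $V_\omega$ commute, preserve area, are additive in $\omega$, and are even in $\epsilon$. At a smooth point,
$$2\pi i\varkappa:=(da\wedge db)(V_{\omega'},V_\omega)$$
is therefore constant and independent of the oriented basis. Legendre's relation gives $\varkappa=1+O(\epsilon^2)$.

Define even symbols $\mathbf J=J+O(\epsilon^2)$ and $\mathbf J'=J'+O(\epsilon^2)$, up to constants, by
$$2\pi i\varkappa\,d\mathbf J=\iota_{V_\omega}(da\wedge db),\qquad 2\pi i\varkappa\,d\mathbf J'=\iota_{V_{\omega'}}(da\wedge db).$$
Then
$$\Phi_\omega:(\mathbf J,\mathbf J')\mapsto(\mathbf J,\mathbf J'+\epsilon),\qquad\Phi_{-\omega'}:(\mathbf J,\mathbf J')\mapsto(\mathbf J+\epsilon,\mathbf J').\tag{2.5}$$
Near a nodal point the smooth points form a connected set, so $\varkappa$ is unambiguous. Hence $\mathbf J$, for the vanishing cycle, is a symbol on a full neighbourhood of the nodal point.

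## 3. Formal theta series

### 3.1. Fourier expansion along one period

Fix an admissible point and a primitive period $\omega$, and use $(a,\mathbf J)$ as coordinates. Let $\psi$ be a symbol with $V_\omega\psi=2\pi i$. By (i) there is a symbol $\Xi$ with $\Xi\circ\Phi_\omega-\Xi=\epsilon\chi_\omega$, and it satisfies $\partial_a\Xi=b+O(\epsilon)$. By (2.3), the function $e^{\Xi/\epsilon^2}\tau_{a,b}$ changes sign under $\Phi_\omega$.

Substitute $a=y-\epsilon\xi$ and put
$$z=\big(\psi(y,\mathbf J)-\psi(a,\mathbf J)\big)/\epsilon=\lambda\xi+O(\epsilon).$$
By Lemma 2,
$$e^{\Xi(a,\mathbf J)/\epsilon^2}\tau_{a,b}(y)=e^{\Xi(y,\mathbf J)/\epsilon^2}\,\Theta(z;y,\mathbf J).$$
Here $\Theta$ is a symbol on bounded sets of $z$. Its coefficients are entire in $z$ and change sign under $z\mapsto z+2\pi i$.

The leading coefficient is a sigma function times the exponential of a quadratic. Antiperiodicity forces it to equal $e^{lz}\vartheta(z)/(\lambda\vartheta'(0))$ for some $l\in\mathbb Z$, where
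$$\vartheta(z)=\sum_j(-1)^{j-1/2}q^{(j^2-1/4)/2}e^{jz}.$$
Adding $l\epsilon\psi$ to $\Xi$ makes $l=0$.

Expand $\Theta=\sum_j(-1)^{j-1/2}\Theta_je^{jz}$. The $\Theta_j(y,\mathbf J)$ are symbols, and $\Theta_{\pm1/2}$ are invertible. We obtain
$$e^{\Xi/\epsilon^2}\tau_{a,b}(y)=\sum_j(-1)^{j-1/2}e^{-j\psi(a,\mathbf J)/\epsilon}Z_j(y,\mathbf J),\qquad Z_j=e^{\Xi/\epsilon^2+j\psi/\epsilon}\,\Theta_j.\tag{3.1}$$
Identities of this kind are meant coefficientwise in $\epsilon$, after putting $y=a+\epsilon\xi$ and dividing by $e^{\Xi/\epsilon^2+b\xi/\epsilon}$.

### 3.2. Smooth curves

**Proposition 2.** *Near a smooth point, fix $\mathbf J$ and $\mathbf J'$. There are even symbols $F(y,J)=\sum_g\epsilon^{2g}F_g$ and $\Xi(a,b)$ such that*
$$e^{\Xi/\epsilon^2}\tau_{a,b}(y)=\sum_j(-1)^{j-1/2}\exp\big(\epsilon^{-2}F(y,\mathbf J+j\epsilon)-2\pi ij\mathbf J'/\epsilon\big)\tag{3.2}$$
*is term by term an expansion (3.1). The symbol $F$ is unique up to an additive constant, and $dF_0=h\,dy+2\pi iJ'dJ$.*

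*Proof.* Take $\psi=2\pi i\mathbf J'$. By (2.3), the left side of (3.1) equals $e^{\chi/\epsilon}$ times its transform under $\Phi_{-\omega'}$, for some symbol $\chi$. Both expressions change sign under $\Phi_\omega$. Hence $\chi\circ\Phi_\omega-\chi=2\pi il\epsilon$ with $l\in\mathbb Z$, so $\chi-l\psi$ depends on $\mathbf J$ only. Comparing Fourier coefficients gives
$$Z_j(y,J)=e^{f(J)/\epsilon}Z_{j+l}(y,J+\epsilon)$$
for a symbol $f$.

Apply $\epsilon\partial_y\log$ and let $\epsilon\to0$. Since $\partial_Jh=\lambda$, we get $j\lambda=\lambda+(j+l)\lambda$, so $l=-1$. By (i), adding a function of $\mathbf J$ to $\Xi$ removes $f$. Thus (3.2) holds with
$$F(y,J)=\epsilon^2\log Z_{1/2}(y,J-\tfrac\epsilon2).$$
The formula for $dF_0$ follows from $\partial_a\Xi=b+O(\epsilon)$ and the ratio $Z_{1/2}/Z_{-1/2}$.

Another choice of $\Xi$ multiplies all $Z_j(y,J)$ by one function of $J$. The change in $F(y,J+j\epsilon)$ is then independent of $y$ and $j$, so it is constant. Finally, $(\epsilon,j)\mapsto(-\epsilon,-j)$ turns (3.2) into another expansion of the same kind. So the odd part of $F$ is constant and can be dropped, and then $\Xi$ is even too. ∎

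### 3.3. Nodal curves

Let
$$f_G(J)=\tfrac12J^2\log J-\tfrac34J^2-\tfrac{\epsilon^2}{12}\log J+\sum_{g\ge2}\frac{B_{2g}\,\epsilon^{2g}}{2g(2g-2)J^{2g-2}}.$$
For $|\arg\nu|\le\pi/4$ and $|\epsilon\nu|\ge c$, the Stirling series of $G$ with its remainder bound [Ne] gives
$$(2\pi)^{-\nu/2}\epsilon^{\nu^2/2}G(1+\nu)=e^{\zeta'(-1)}\epsilon^{1/12}e^{f_G(\epsilon\nu)/\epsilon^2}\big(1+O(e^{-c/\epsilon})\big).\tag{3.3}$$
Write $\Delta f(J)=f(J+\epsilon)-2f(J)+f(J-\epsilon)$. The functional equation of $G$ implies $\Delta f_G=\epsilon^2\log J$.

**Proposition 3.** *Near a nodal admissible point, let $\omega$ be the period of the vanishing cycle. For exactly one choice of the constant in $\mathbf J$, the symbol $\hat F=F-f_G$ extends to a full neighbourhood of the point. With this choice there are symbols $\Xi,\psi$ on that neighbourhood such that*
$$e^{\Xi/\epsilon^2}\tau_{a,b}(y)=\sum_j(-1)^{j-1/2}p_j\exp\big(\epsilon^{-2}\hat F(y,\mathbf J+j\epsilon)-j\psi/\epsilon\big).\tag{3.4}$$
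*Here $p_j=\prod_l(\mathbf J+l\epsilon)^{|j-l|}$, the product running over the half-integers $l$ strictly between $0$ and $j$.*

*Proof.* Construct (3.1) on the full neighbourhood. On a small set of smooth points, its $\psi$ and $\Xi$ differ from those of Proposition 2 by functions of $\mathbf J$. Thus
$$Z_j(y,J)=\exp\big(\epsilon^{-2}[F(y,J+j\epsilon)+f_1(J)+j\epsilon f_2(J)]\big).\tag{3.5}$$
It follows that
$$\partial_yF(y,J+\tfrac\epsilon2)=\epsilon^2\partial_y\log Z_{1/2},\qquad \exp\big(\epsilon^{-2}\Delta F(y,J+\tfrac\epsilon2)\big)=\frac{\Theta_{3/2}\Theta_{-1/2}}{\Theta_{1/2}^2}.$$
Both right sides are symbols on the full neighbourhood, and the second has leading term $q$.

By the first identity, $F$ is an even symbol on the full neighbourhood plus an even series $f(J)$. By the second, $\exp(\epsilon^{-2}\Delta f)$ is an even symbol near $J=0$ whose leading term has a simple zero. It therefore equals $(J-J_*)$ times an invertible symbol, with $J_*$ an even constant symbol.

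Normalize $\mathbf J$ so that $J_*=0$. Then $\epsilon^{-2}\Delta(f-f_G)$ is a symbol near $J=0$. Applying (i) twice shows that $f-f_G$ is one as well, because the kernel of $\Delta$ consists of affine functions.

Finally, $p_{\pm1/2}=1$ and $p_{j+1}p_{j-1}=(\mathbf J+j\epsilon)p_j^2$. So $p_j$ and $e^{f_G(\mathbf J+j\epsilon)/\epsilon^2}$ differ by a geometric sequence. Hence (3.5) holds with $\hat F$ in place of $F$, a factor $p_j$, and new $f_1,f_2$. Taking $j=\pm\frac12$ shows that these $f_1,f_2$ extend to the full neighbourhood. Absorbing them into $\Xi$ and $\psi$ gives (3.4), by analytic continuation. ∎

This normalization of $\mathbf J$ is constant along the nodal locus, and it is compatible with $\omega\mapsto-\omega$.

## 4. Asymptotic analysis near a zero of $\tau$

Write $A_j(y)$ for the terms of (3.2) or (3.4), evaluated at a numerical $\epsilon$. Put
$$s=\lfloor\delta/\epsilon\rfloor,\qquad A=\sum_{|j|\le s}A_j,\qquad\mathcal M=\max_{|j|\le s}|A_j|.$$

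**Proposition 4.** *Let $(a_0,b_0)$ be admissible. There is $\delta_0>0$ such that*
$$e^{\Xi/\epsilon^2}\tau_{a,b}(y)=A(y)+O(e^{-c/\epsilon})\mathcal M(y)$$
*whenever $|a-a_0|,|b-b_0|,|y-a_0|\le\delta_0$.*

*Proof.* We show that $A$ is an approximate solution with the right initial values, and then apply Gronwall's inequality.

*Size of the terms.* We have
$$A_{j+1}A_{j-1}=q_jA_j^2,\qquad q_j=q(y,\mathbf J+j\epsilon)+O(\epsilon),\qquad|q_j|\le q_0<1.\tag{4.1}$$
This also holds for complex $\epsilon$ with $|\epsilon|\le c/(s+|j|)$. So the terms decay like a Gaussian away from the largest one. Moreover $|A_{1/2}/A_{-1/2}|=e^{O(1+|y-a|/\epsilon)}$. If $\delta_0$ is small compared with $\delta$, the largest term therefore has an index $j_1$ with $|j_1|\le s/4$.

*Initial values.* Apply Lemma 1 to (3.2) or (3.4), using the bounds that follow from (4.1). This proves the proposition for bounded $(y-a)/\epsilon$.

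*The residual.* Insert (3.1) into $\mathcal H(\tau,\tau)=0$ and take Fourier coefficients. For $l=0,1$ this gives the formal identity
$$\sum_{j+j'=l}\mathcal H(A_j,A_{j'})=0.$$
Divide it by its central product, which is $A_{1/2}A_{-1/2}$ or $A_{1/2}^2$. Each term becomes a product of the $q_j$ times a factor of polynomial growth in $j$, and depends only on $(y,\mathbf J,\epsilon)$. By Lemma 1 the truncated sum is negligible.

For other $|l|\le s$, the normalized sum is the same with $\mathbf J$ shifted by a multiple of $\epsilon$. If the central product vanishes, so do all the terms. The terms with $|l|>s$ are negligible relative to $\mathcal M^2$, by (4.1). Hence
$$\mathcal H(A,A)=O(e^{-c/\epsilon})\mathcal M^2,\tag{4.2}$$
with $c$ independent of $\delta_0$.

*A lower bound.* By (4.1), the function $\xi\mapsto(A/A_{j_1})(y+\epsilon\xi)$ is, on bounded sets, within $O(\epsilon)$ of
$$1+\sum_{l\ge1}q^{l(l-1)/2}\big(c_+^le^{l\lambda\xi}+c_-^le^{-l\lambda\xi}\big),\qquad|c_\pm|\le1,\quad c_+c_-=q,\quad|q|\le q_0.\tag{4.3}$$
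These functions form a compact family of nonzero entire functions. Their zeros are simple, by the triple product formula.

By compactness, every $y$ is the centre of a circle, of radius between $\epsilon$ and $1.1\epsilon$, on which $|A|\ge c\mathcal M$. Two such circles intersect if their centres are $\epsilon$ apart. Put $\sigma_A=\epsilon^2A'/A$. On these circles $\sigma_A'$ and $\epsilon\sigma_A''$ are bounded, and
$$\sigma_A=\partial_yF_0(y,\mathbf J+j_1\epsilon)+O(\epsilon).\tag{4.4}$$

*Stability.* A chain of such circles joins the circle about $a$ to one enclosing $y$, by a path of length $O(\delta_0)$. In the variable $y/\epsilon$, equation (2.2) is a polynomial system for $(\sigma,\sigma',\epsilon\sigma'')$. By (4.2), $\sigma_A$ solves it along the path with negligible error. Its initial values differ negligibly from the exact ones.

Gronwall's inequality loses a factor $e^{C\delta_0/\epsilon}$, which is harmless when $\delta_0$ is small. Integrating $\sigma-\sigma_A$ proves the estimate on the circles. The maximum principle, applied after division by $A_{j_1}$, proves it inside them. ∎

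The next lemma recovers the parameters of the series from other zeros.

**Lemma 3.** *In Proposition 4, let $|y_1-a_0|\le\delta_0/2$. Let $j_1$ be the index of the largest term at $y_1$, and put $J_1=\mathbf J+j_1\epsilon$. In the nodal case assume $|J_1|\ge c$. Then $\tau_{a,b}$ has a zero with data*
$$\big(y_1,\partial_yF_0(y_1,J_1)\big)+O(\epsilon).$$
*Modulo $\epsilon$ and negligible errors, $\mathbf J$ has the same value there as at $(a,b)$. In the smooth case so does $\mathbf J'$.*

*Proof.* In the smooth case, maximality gives $\operatorname{Re}(\partial_JF_0(y_1,J_1)-2\pi i\mathbf J')=O(\epsilon)$. Choose $l\in\mathbb Z$ with $2\pi i(\mathbf J'+l\epsilon)=\partial_JF_0(y_1,J_1)+O(\epsilon)$.

The point $(a_1,b_1)$ with coordinates $(J_1,\mathbf J'+l\epsilon)$ has the asserted position. Its series (3.2) is a constant multiple of that of $(a,b)$, up to negligible terms. By Proposition 4 and Rouché's theorem, $\tau_{a,b}$ has a zero whose data are negligibly close to $(a_1,b_1)$.

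In the nodal case, the terms near $j_1$ form a series (3.2) for some value of $\mathbf J'$, because $\Delta f_G=\epsilon^2\log J$. The same proof applies. ∎

**Lemma 4.** *Suppose that, as $\epsilon\to0$, solutions $\tau$ have zeros whose data converge to an admissible point $(a_0,b_0)$. Along a subsequence, the zeros are then $O(\epsilon)$-dense on compact subsets of a nonempty open set. In the smooth case this set is a disc about $a_0$. In the nodal case it is the part of such a disc on one side of the curve $\operatorname{Re}\int_{a_0}^y\lambda\,dy=0$, with $\lambda$ evaluated on the nodal locus.*

*Proof.* The smooth case is Lemma 3. In the nodal case $\mathbf J\to0$. Replacing $\omega$ by $-\omega$ if necessary, assume $\operatorname{Re}\mathbf J\ge0$. Then $|\mathbf J+j\epsilon|\ge j\epsilon$ for $j>0$, so
$$\epsilon\log|A_{j+1}/A_j|\ge\operatorname{Re}\int_{a_0}^y\lambda\,dy+j\epsilon\log(j\epsilon)-Cj\epsilon+o(1).$$
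Where the first term on the right is positive, the largest term has $j_1\epsilon\ge c$, and Lemma 3 applies. ∎

## 5. Asymptotic analysis away from the vertices

We now prove Theorems 1 and 2 for $d(y)\ge c$. The actions $\mathbf J_e$ are normalized by Proposition 3 and continued along the graph of $h$ over $B$. In arguments by contradiction we pass to subsequences along which $\mu$ converges.

### 5.1. The graph of $h$ near an edge

On the graph of $h$ over $B$, both $J$ and $J'$ are real. Near $e$, therefore, $J(y)$ is a real root of
$$\operatorname{Re}\partial_J\hat F_0(y,J)+J\log|J|-J=0.\tag{5.1}$$
The left side is strictly decreasing in $J$, with derivative $\log|q|$. So the root is unique.

The root changes sign across the curve $\operatorname{Re}\partial_J\hat F_0(y,0)=0$. This curve is smooth because $\partial_y\partial_J\hat F_0=\lambda\neq0$, and locally it coincides with $e$. Beyond an inner edge, $\operatorname{Im}J$ and $\operatorname{Im}J'$ still vanish on the graph of $h$, by continuity and Proposition 1. There $J(y)$ is the negative root of (5.1).

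### 5.2. Continuation through a Boutroux domain

Say that $\tau$ *follows $h$ in $B$* if it has a zero with data $(y_0,h(y_0))+O(\epsilon)$, with $y_0$ in a fixed compact subset of $B$. At this zero define
$$\tilde\nu(B,e)=\mathbf J_e/\epsilon-\tfrac12\pmod 1.$$
Its imaginary part is bounded.

**Lemma 5.** *If $\tau$ follows $h$ in $B$, then (1.3) holds on compact subsets of $B$, with $\tilde\nu$ in place of the characteristics and with some constant $k\neq0$. It also holds near each point of $e$, if the range of summation is centred at the largest term.*

*Proof.* Apply Proposition 4 at the given zero. Since $\mathbf J$ and $\mathbf J'$ are real up to $O(\epsilon)$, the largest term at a nearby point $y_1$ has $J_1=J(y_1)+O(\epsilon)$. Lemma 3 gives a zero with data $(y_1,h(y_1))+O(\epsilon)$ and the same characteristics, up to negligible errors.

Finitely many repetitions cover any compact subset of $B$. On overlaps the constant factors agree up to negligible relative errors, because $|A|\ge c\mathcal M$ at some points. With $\nu=\mathbf J/\epsilon+j$, formula (3.3) turns (3.2) into (1.3).

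Near a point of $e$, apply the nodal case of Proposition 4 at one of these zeros, lying at a small fixed distance from $e$. The sequences $p_j$ and $(2\pi)^{-\nu/2}\epsilon^{\nu^2/2}G(1+\nu)$ satisfy the same recurrence. They therefore differ exactly by a geometric factor, which is identified by (3.3) at $j=\pm\frac12$. ∎

### 5.3. The exterior and the outer edges

**Lemma 6.** *Suppose that $\tau$ follows $h$ in every Boutroux domain of its family. Then Theorem 1 holds for $d(y)\ge c$. For each outer edge $e$, $\tilde\nu(B,e)$ is negligible modulo $1$.*

*Proof.* We first count zeros. Apply the argument principle along a chain of circles following a closed curve in $B$. By (4.4), the number of enclosed zeros is
$$\frac{T^2}{2\pi i}\oint h\,dy+O(T).$$
Let the curves approach the boundaries of the Boutroux domains. By Proposition 1, the integrals then add up to $2\pi iD_0$. Hence only $o(T^2)$ zeros lie outside any neighbourhood of the closed Boutroux domains.

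A zero with bounded $a$ has bounded $b$. Otherwise rescale $(y,\sigma,\epsilon,v_j)$ by $(r,r^3,r^2,r^2)$, with $r=|b|^{1/3}\to\infty$. The limit curve $R^2=4(b_0^2-w^3)$, $|b_0|=1$, is smooth. Lemma 4 would give at least $cr^4T^2$ zeros, which exceeds the degree.

Similarly, zeros accumulating in the exterior with admissible limit data would force at least $cT^2$ zeros there. So zeros can accumulate in the exterior only at infinity, or at the finitely many points over which cusps occur.

Away from those points, $\sigma=\phi'+\epsilon^2\sum_l(y-y_l)^{-1}$ is locally bounded, where the $y_l$ are the zeros. By (1.1) and (2.2), any limit $\sigma_0$ makes the curve at $(y,\sigma_0(y))$ singular. The four values of $h$ with this property behave like $v_jy$ and $4y^3/27$ at infinity. Since $\sigma_0=\phi'+O(1/y)$, we get $\sigma_0=h$.

At a nodal admissible point, the implicit function theorem puts (2.1) and (2.2) in the form
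$$(\sigma,w)=\Psi\big(y,(\epsilon w')^2,\epsilon^2w''\big),\qquad w=\sigma',\tag{5.2}$$
with $\Psi$ holomorphic. By Cauchy's estimates, the second component preserves a small ball about $h'$ and halves distances in it, if the disc in the $y$-plane shrinks by $C|\epsilon|$.

Its $s$-th iterate, started at $h'$, is thus holomorphic and bounded for $|\epsilon|\le c/s$. The Taylor coefficients of the iterates stabilize, and they define an even symbol. The true $w$ is a fixed point, so it is within $2^{-s}$ of the $s$-th iterate. Hence $\sigma$ differs negligibly from an even symbol $h+\epsilon^2\sigma_1+\cdots$.

Using $K'=yh''$ and $\lambda^2h''=-4K$, we find
$$\sigma_1=-\frac{(h'')^2}{8K}=-\frac1{12}(\log\lambda K)',\qquad|\lambda K|\sim\gamma|y|^{-12D_1}\quad(y\to\infty).\tag{5.3}$$
The argument principle now shows that there are no zeros near the exceptional exterior points. It also shows that a large circle encloses $T^2D_0+D_1+O(\epsilon^2)$ zeros, and hence all of them.

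So $\log(\tau e^{-T^2\phi}y^{-T^2D_0-D_1})$ is holomorphic outside that circle and vanishes at infinity. Cauchy's formula carries the expansion of its derivative to a neighbourhood of infinity. Integration proves Theorem 1 for $d(y)\ge c$.

Finally, let $e$ be outer, and suppose that $\epsilon\log\operatorname{dist}(\tilde\nu(B,e),\mathbb Z)\to0$ along a subsequence. Stirling's formula and the reflection formula for $\Gamma$ show that $\epsilon\log|A_{\nu+1}/A_\nu|$ converges to the left side of (5.1), for both signs of $J=\lim\epsilon\nu$. At an exterior point near $e$, the largest term then has $\operatorname{Re}J_1\le-c$. Lemma 3 produces a zero there, which is impossible. ∎

Replacing such a $\tilde\nu$ by $0$ changes the terms with nonnegative index negligibly. By (4.1), the first term with negative index has relative size at most $|\tilde\nu|\,e^{C\operatorname{dist}(y,e)/\epsilon}$ up to a constant. It and all later terms are therefore negligible on a thin collar.

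### 5.4. The centre of the rectangle

If $\tau$ is odd, it has a zero with data $(0,0)$.

If $\tau$ is even, then $\sigma(0)=\sigma''(0)=0$, and $\sigma'(0)$ is one of the $v_j$. By (2.2), $\sigma'(\epsilon\xi)$ converges to the elliptic solution of $R^2=-4P(w)$ with that initial value. This solution has poles at $\pm\omega_*/2$ for some period $\omega_*$. Thus $\tau$ has zeros with data $\pm(a,b)=O(\epsilon)$, and $\Phi_{\omega_*}$ maps one to the other.

In both cases $\tau$ follows $h$ in the rectangle. In particular, Lemma 6 applies to the gH family.

Let $e$ be the right edge of the rectangle. The map $(a,b)\mapsto(-a,-b)$ conjugates $\Phi_\omega$ to its inverse. Hence
$$\mathbf J_e(a,b)+\mathbf J_e(-a,-b)=\mathbf m$$
is a constant even symbol. It depends only on equation (1.1), so it is the same for both families. We claim that $\mathbf m=\mu$.

For real $y$ in the rectangle, the three roots of (1.2) are real and lie where $P\ge0$. Two lie in $[v_3,v_2]$, and only those two can merge. The function
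$$\frac1{2\pi}\int_{v_3}^{v_2}\arccos\frac{yw-h}{\sqrt{P(w)}}\,dw,$$
with the argument of $\arccos$ clipped to $[-1,1]$, has differential $\pm dJ_e$. It equals $\mu/2$ at the origin, and $0$ or $\mu$ on $e$. So $J_e(0)=\mu/2$ and $\mathbf m=\mu+O(\epsilon^2)$.

For gH, Lemma 6 shows that $\mathbf m/\epsilon$ is negligibly close to an integer, while $\mu/\epsilon=M$ is an integer. So $\mathbf m-\mu$ is negligible along all gH sequences. Every $\mu$ is a limit of such a sequence. Hence the coefficients of $\mathbf m-\mu$ vanish one after another, which proves the claim.

By (2.5), for either family the zero above has $\mathbf J_e/\epsilon=(M+l)/2$ with $l\in\mathbb Z$. The vanishing cycle encircles $[v_3,v_2]$, so the half-period $\omega_e/2$ corresponds to $w=v_1$. Thus $l$ is even exactly when $\tau$ is odd or $\sigma'(0)=v_1$.

By the recurrence and parity facts of Section 1.2, this happens exactly when $\bar M$ is odd. Therefore
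$$\mathbf J_e/\epsilon\equiv\nu_*+\tfrac12\pmod1.$$
Reflection and the symmetry $y\mapsto iy$ give the same characteristic $\nu_*$ for the other three edges.

For gO we have $\nu_*\notin\mathbb Z$. By Stirling's formula, the largest term of (1.3) then has $\nu=TJ(y)+O(1)$ on both sides of an inner edge. By Lemma 3, $\tau$ follows $h$ in each triangle. The action of the inner edge has the opposite sign when seen from the triangle, so its characteristic there is $-\nu_*$. Lemma 6 now applies to gO. All the characteristics are therefore as stated.

### 5.5. The constant factors

The form of $F_1$ in (1.4) is derived in Appendix A. It remains to fix the additive constant in $F$.

Let $e$ be outer. Just beyond $e$, only the term $\nu=0$ is not negligible. Comparison with Theorem 1 shows that $\hat F(y,0)-F^\infty(y)$ is a constant symbol. We normalize it to zero, and then we may take $k=1$. This also gives $\operatorname{Re}F_0=U$ on the graph of $h$.

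Near the node, $R^2\approx\lambda^2(w-w_*)^2-8K\lambda J$, and the two merging roots differ by $4\lambda^2q^{1/2}(1+o(1))$. So $|q|\sim|2KJ/\lambda^5|$, and
$$|e^{\hat F_1(y,0)}|=|k_1|\,|2\lambda K|^{-1/12}.$$
By (5.3), $|k_1|=(2\gamma)^{1/12}$.

Now consider any triple, and a zero of $\tau$ in $B$ furnished by Lemma 3. The characteristics are real, so (3.2) and (3.3) give
$$\epsilon|\tau'(a)|=|k|\,e^{\zeta'(-1)}\epsilon^{1/12}e^{\operatorname{Re}\Xi/\epsilon^2}\big(1+O(e^{-c/\epsilon})\big).\tag{5.4}$$
Differentiating (3.2) at $y=a$ shows that
$$\Xi=F(a,\mathbf J)+\epsilon^2\log(\lambda\eta^3)+O(\epsilon^4).$$

Take two triples with the same $B$. By (5.4), the difference of their $\operatorname{Re}\Xi$ is constant, up to negligible errors, on a lattice of mesh $\epsilon$ in the real $(\mathbf J,\mathbf J')$-plane. So each of its coefficients is constant. Adding this constant symbol to one $F$ makes the two values of $|k|$ equal.

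The product $\lambda^{12}\eta^{24}$ is the discriminant, so it is independent of the basis. Hence the normalizations in (1.4) also pass from one triple to the other. This settles the inner edges of the triangles.

For the gO rectangle, make the same comparison just inside the adjacent triangle. The reflection formula for $G$ reads
$$|G(1-z)|=G(1+z)\Big|\frac{\sin\pi z}\pi\Big|^ze^{\mathrm{Cl}_2(2\pi z)/2\pi},\qquad z>0.$$
For negative $\nu\in\nu_*+\mathbb Z$ we have $|\sin\pi\nu|=\frac12$. So (3.3) remains true in modulus for these $\nu$, with the extra factor $e^{-\mathrm{Cl}_2(2\pi\nu_*)/2\pi}$ on the right. The same factor appears in (5.4). The comparison gives $|k|=e^{\mathrm{Cl}_2(2\pi\nu_*)/2\pi}$, together with (1.4).

This proves Theorem 2 for $d(y)\ge c$.

## 6. Asymptotic analysis near the vertices

### 6.1. Rescaling

Let $y_*$ be a vertex. Let $h_*=h(y_*)$, let $w_*$ be the triple root, and put $K_*=y_*w_*-h_*\ne0$. The substitution
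$$y=y_*+r^2\tilde y,\qquad\sigma=h_*+w_*r^2\tilde y+r^3\tilde\sigma,\qquad\epsilon=r^{5/2}\tilde\epsilon\tag{6.1}$$
multiplies $\tau$ by a Gaussian. It turns (1.1) into (2.1) with
$$\mathcal D=-4w^3+8(K_*+ry_*w)K+4r^3K^2.$$
This family is holomorphic at $r=0$, where its only cusp is at $(\tilde y,\tilde h)=(0,0)$ and all other points are admissible. The quotients $\mathbf J/\epsilon$ are unchanged. For $r^2=|y-y_*|$ we have $\tilde\epsilon=1/\Lambda$.

With this choice of $r$, the rescaled value $\tilde h$ of $h(y)$ is bounded on each Boutroux domain. Suppose not, and choose $r$ instead so that $|\tilde h|=1$. Then $r\to0$ and $\tilde y\to0$.

The actions that vanish at the cusp are $\pm\frac1{4\pi i}\oint\operatorname{artanh}(R/2K)\,dw$. They are real on the graph of $h$. After division by $r^{5/2}$, they converge to a fixed multiple of the integrals $\oint R\,dw$ on the curve $R^2=-4w^3-8K_*\tilde h$. These integrals are a nonzero multiple of the periods, so the limits cannot all be real. This is a contradiction.

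### 6.2. Completion of the proof of Theorem 2

The rescaled data with $|\tilde y|=1$ thus lie in a compact set of admissible points. Near a nodal point of this set, the graph of $h$ is the unique solution of (5.1). It therefore degenerates only on an edge of $B$.

At each scale, the periods and normalized actions are reached from $e$ and $e'$ along $|\tilde y|=1$ through a bounded number of charts. Hence all constants in Sections 3 and 4 are uniform in $r$.

Now run the continuation of Lemma 5 from each dyadic annulus about $y_*$ to the next smaller one. Each step changes the characteristics and $\log k$ by $O(e^{-c\Lambda})$, with $\Lambda$ evaluated on that annulus. The sum of these errors is dominated by the last one.

The additive constants of $F$ in the charts of consecutive annuli differ by $r^5$ times a uniformly bounded symbol in $\tilde\epsilon$. Summing over the annuli gives
$$|\hat F_g|\le C^g(2g)!\,d^{-5(g-1)/2},\qquad g\ge2.$$
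Thus truncation at order $\delta\Lambda$ is consistent from one annulus to the next. The passage across $e$ is the same as in Section 5, in the rescaled variables. This proves Theorem 2. ∎

### 6.3. Completion of the proof of Theorem 1

We may assume $\alpha<\alpha_0$, where $\alpha_0$ is a collar width for Theorem 2. Let $X$ be the set of exterior points near $y_*$ at distance at least $\alpha d(y)$ from the edges. We first show that $\tau$ has no zeros in $X$ with $\Lambda$ large.

Suppose there are such zeros with $\Lambda\to\infty$, and take the one farthest from $y_*$. Let $(a,b)$ be its data. By Lemma 6 and its proof, $a\to y_*$ and $b$ is bounded. By Theorem 2, $a$ is not in the collars, since a single term dominates there.

We also have $b\to h_*$. Any other limit would be admissible, and (4.4) would then contradict $\sigma\to h$ at exterior points near $y_*$.

Choose $r$ in (6.1) so that $\max(|\tilde a|,|\tilde b|)=1$. Then $r\to0$ and $\tilde\epsilon\to0$, and the data converge to an admissible point. There are two cases.

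- If the limit is smooth, Lemma 4 gives zeros throughout a disc about the limit of $\tilde a$.
- If it is nodal, then the limit of $\tilde a$ is nonzero and $\lambda$ is proportional to $\tilde y^{1/4}$. The zeros accumulate along a curve on which $\tilde y^{5/4}$ moves in a straight line. On such a curve $|\tilde y|$ has no local maximum.

In both cases $X$ contains a zero farther from $y_*$ than $a$, which is a contradiction.

Next take $r^2=d(y)$. In the collars, $(\tilde\sigma,\tilde\sigma')$ is close to the rescaled equilibrium $(h,h')$. It stays close along the whole arc $|\tilde y|=1$ in $X$.

To see this, suppose its distance from the equilibrium reaches a small fixed value at some point. The equilibria are isolated, so the frozen solution of (2.2) through that point is nonconstant. It is a possibly degenerate Weierstrass function, and so it has a pole. The argument principle then gives a zero of $\tau$ within $O(d/\Lambda)$ of that point. This contradicts the previous step, applied with $\alpha/2$.

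We can therefore apply (5.2) in the rescaled variables. Integrating over dyadic annuli and summing the errors as in Section 6.2 proves Theorem 1. ∎

*Proof of Corollary 2.* On the scale $d/\Lambda$, each approximation divided by its largest term is close to a member of the compact family (4.3). The zeros of these functions are simple. Rouché's theorem pairs the zeros. Cauchy's estimates then bound the difference of the logarithmic derivatives outside the stated discs, after $c$ is decreased. ∎

## Appendix A. The term $F_1$

We regard $h,\lambda,t$ as functions of $(y,J)$, so that $h_J=\lambda$, $\partial_J^2F_0=t$ and $\lambda_J=t_y$. Put $L=\partial_t\log\eta$.

### A.1. The generating function at a zero

Let $\theta_1=q^{1/8}\vartheta$. Then $\theta_1'(0)=\eta^3$, and the heat equation gives
$$\theta_1'''(0)=6L\eta^3,\qquad\theta_1^{(5)}(0)=(36L^2+12L_t)\eta^3.$$
The right side of (3.2) is
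$$e^{F/\epsilon^2}\Big(\theta_1(z)+\frac\epsilon6t_J\theta_1'''(z)+O(\epsilon^2)\Big),\qquad z=\frac{\partial_JF-2\pi i\mathbf J'}\epsilon.$$
It vanishes at $y=a$, so $z=-\epsilon t_JL+O(\epsilon^2)$ there. Computing $\epsilon^2\tau''/(2\tau')$ gives
$$b=\partial_yF+\epsilon^2\Big(3Lt_y+\frac{\lambda_y}{2\lambda}+\lambda L_tt_J\Big)+O(\epsilon^3).$$

The constant term of the frozen $w$ at a pole is $h_y+2\lambda^2L$. It is independent of $J$, because the coefficient of $w^2$ in the curve does not involve $h$. Differentiating it in $J$ shows that the last bracket equals $Lt_y$. Hence
$$b\,da+2\pi i\mathbf J'd\mathbf J=d\big(F_0+\epsilon^2(F_1+\log\eta)\big)+O(\epsilon^3).\tag{A.1}$$
Taking the exterior derivative gives $\varkappa=1+O(\epsilon^3)$.

### A.2. The derivative in $y$

Recentre (3.2) by half a step, so that its leading term is $\theta(z)=\sum_{l\in\mathbb Z}q^{l^2/2}e^{lz}$. In this subsection primes denote $z$-derivatives, and $\ell=\theta'/\theta$. Let $\langle\cdot\rangle$ be the mean over a vertical segment of length $2\pi$ just to the right of the imaginary axis. Then
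$$\sigma=h+\epsilon\lambda\ell+\epsilon^2s_2+\cdots,\qquad w=w_0+\epsilon w_1+\cdots,\qquad w_0=h_y+\lambda^2\ell'.$$
The triple product formula and the heat equation give
$$\langle s_2\rangle=\partial_yF_1+t_y(L-\tfrac1{24}),\qquad\langle\ell^2\rangle=2(L-\tfrac1{24}).\tag{A.2}$$

Let $\Pi(K,w)$ satisfy $\partial_K\Pi=1/R$ near the loop traced by the segment. The form (2.4) is $-d(\sigma\,dy+\epsilon\Pi\,dw)$. On solutions it equals $2\pi i\varkappa\,d\mathbf J'\wedge d\mathbf J$. By Stokes' theorem,
$$\oint\Pi(yw-\sigma,w)\,dw=-2\pi i\varkappa J+\mathrm{const}.$$
With $h$ in place of $\sigma$, the integral is $-2\pi iJ+\mathrm{const}$. So the $\epsilon^2$-coefficient of their difference is constant.

To compute this coefficient, put $R_0=\lambda w_0'$. On the frozen curve,
$$dw/R=dz/\lambda+\epsilon\,d(w_1/R_0)+O(\epsilon^2).$$
The equation $\epsilon\,dw/dy=R$ gives
$$\lambda R_0(w_1/R_0)'=-\partial_yw_0-\lambda\ell\,\mathcal D_K/(2R_0).$$
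Expanding $\Pi$ to second order in $\sigma-h$, we obtain, for some constant $c_2$,
$$\langle s_2\rangle=\Big\langle\ell\,\frac{\partial_yw_0}{w_0'}+\frac{\ell^2\mathcal D_K}{4(w_0')^2}\Big\rangle+c_2\lambda.\tag{A.3}$$

Since $\ell(z+t)=\ell(z)-1$, the function $E=\partial_yw_0/w_0'-t_y\ell$ is elliptic. Using Bernoulli polynomials, put
$$f=\tfrac12B_2(\ell+1)E+\tfrac1{12}B_3(\ell+1)\frac{\mathcal D_K}{(w_0')^2}.$$
The mean on the right of (A.3) equals $t_y\langle\ell^2\rangle+\langle f(z)-f(z+t)\rangle$. The last term is the sum of the residues of $f$ in a period cell.

At a zero of $w_0'$ the residue is
$$B_2(\ell+1)\Big(\frac{\partial_yw_0}{2w_0''}+\frac{\ell'\mathcal D_K}{4(w_0'')^2}\Big).$$
This vanishes, as one sees by differentiating $\lambda^2(w_0')^2=\mathcal D(yw_0-h,w_0)$ in $y$.

At the zero $z_0$ of $\theta$, with $\tilde z=z-z_0$,
$$\ell+\tfrac12=\frac1{\tilde z}+2L\tilde z+\cdots,\qquad E=-\frac{t_y}{\tilde z}-\Big(\frac{\lambda_y}\lambda+2Lt_y\Big)\tilde z+\cdots,\qquad\frac{\mathcal D_K}{(w_0')^2}=O(\tilde z^4).$$
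The residue there is $-3Lt_y+t_y/24-\lambda_y/(2\lambda)$. Together with (A.2) this gives
$$\partial_yF_1=-2Lt_y-\frac{\lambda_y}{2\lambda}+c_2\lambda.$$

### A.3. The integration constants

Integrating in $y$, we find, for some function $g$,
$$F_1+\log\eta=-\tfrac1{24}\log(\lambda^{12}\eta^{24})+2\pi ic_2J'+g(J).$$
Passing to the basis $(\omega',-\omega)$ replaces the generating function in (A.1) by its Legendre transform. Its first correction $F_1+\log\eta$ is therefore unchanged as a function of $(y,h)$, up to a constant. The discriminant is unchanged too, while $J$ and $J'$ exchange roles. It follows that $g(J)=c_0+c_1J$.

By Proposition 3, $F_1+\frac1{12}\log J$ is holomorphic at $e$. But $2\pi iJ'$ contains the term $J\log J$, so $c_2=0$. The same argument at $e'$, in the second basis, gives $c_1=0$. Hence $e^{F_1}=k_1\lambda^{-1/2}\eta^{-2}$. ∎
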